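\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\theenumi{\roman{enumi}}
\def\labelenumi{(\theenumi)}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gn}{\mathfrak n}
\newcommand{\ee}{\mathfrak e}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\gln}{\mathfrak{gl}_n}
\newcommand{\SG}{\mathfrak S}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\E}{\mathsf E}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hess}{Hess}
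\DeclareMathOperator{\dist}{dist}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\res}{\mathrm{res}}

\begin{document}

\title[Coinvariants and fusion product in large rank]
{Coinvariants and fusion product of\\ arbitrary irreducible $\sln$-modules:\\
Kostka polynomials in large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fusion product of $N$ arbitrary irreducible $\sln$-modules of level
at most $k$, uniformly in $n$. Feigin and Loktev conjectured that it is
associative and independent of the evaluation points. We prove this for graded
multiplicities up to a bounded error: a change of the points or of the
bracketing moves each exponent of each fusion Kostka polynomial by at most a
constant depending only on $N$ and $k$. The characters of conformal coinvariants
obey the same bound under a change of the points. We also prove the alternating
sum formula conjectured by Feigin, Jimbo, Kedem, Loktev and Miwa, exactly and at
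all points, when the highest weights avoid the last $C(N,k)$ fundamental
weights. This covers all but a proportion $O(1/n)$ of the highest weights. For
the others the formula holds up to bounded shifts of exponents. The proofs
realize the multiplicity spaces by covariants of a matrix whose size does not
depend on $n$, and the level restriction by restriction to a Hessenberg variety.
\end{abstract}
\maketitle

\section{Introduction}

Many $q$-analogs of tensor product multiplicities are known, starting with the
Kostka polynomials. Those coming from crystals and from the Bethe Ansatz require
the factors to be of a special kind; for $\sln$, their Young diagrams must be
rectangles. Feigin and Loktev \cite{FL} proposed a construction free of this
restriction. Let us recall it.

Let $\pi_{\lambda^1},\dots,\pi_{\lambda^N}$ be irreducible modules over a simple
Lie algebra $\g$, and let $z=(z_1,\dots,z_N)$ be distinct complex numbers. The
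tensor product of evaluation modules
\[
M_z=\pi_{\lambda^1}(z_1)\otimes\cdots\otimes\pi_{\lambda^N}(z_N)
\]
is generated over $\g[t]$ by the product of the highest weight vectors, and so
is filtered by the degree in $t$. The graded module $\gr M_z$ is the fusion
product. The graded multiplicity $K_\nu(q;z)$ of $\pi_\nu$ in it is the fusion
Kostka polynomial. Conjecture 1.8 of \cite{FL} states that the fusion product
does not depend on $z$ and is associative.

When all the weights have level at most $k$, there is also the space of
conformal coinvariants of level $k$, with $\lambda^i$ at $z_i$ and $\nu$ at
infinity. Feigin, Jimbo, Kedem, Loktev and Miwa \cite{FJKLM1} identified it, as
a filtered space, with a quotient of $M_z$. For its Hilbert polynomial they
conjectured \cite[(3.19)]{FJKLM1} the formula
\begin{equation}\label{ALT}
K^{(k)}_\nu(q;z)=\sum_{w}(-1)^{\ell(w)}q^{d_w}K_{w\circ\nu}(q;z),
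\end{equation}
where $w$ runs over the elements of the affine Weyl group such that $w\circ\nu$
is dominant. This is a form of the quantum Verlinde rule of \cite{FL}.

For $\slt$, the independence of the points and the formula \eqref{ALT} are
established in \cite{FL,FF1,FJKLM1}; see also \cite{FF2}. The paper
\cite{FJKLM2}, which is our starting point, treats the fusion product of
symmetric tensors of $\sln$ and deduces the alternating sum formula for a class
of reducible $\slt$-modules. In higher rank the independence is known for Weyl
modules and for Demazure modules of a common level \cite{CL,FoL}, and for
Kirillov--Reshetikhin modules \cite{AK,DK,Na}. A geometric approach is given in
\cite{Du}, and the general case is listed as open in \cite{KM}. In the known
cases one has a description of the fusion product in which the points do not
appear. No such description is available for general highest weights.

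In this article we take $\g=\sln$ and allow arbitrary Young diagrams, any number
of factors, and any points. We fix $N$ and $k$, and obtain the following
statements with constants $C_1,C_2$ which do not depend on $n$, on the weights
or on the points.

The first concerns the conjecture of \cite{FL}. Write a fusion Kostka polynomial
for two choices of the points and of the bracketing as
$q^{a_1}+\dots+q^{a_s}$ and $q^{b_1}+\dots+q^{b_s}$, with the exponents in
increasing order. Then
\begin{equation}\label{BD}
|a_j-b_j|\le C_1\qquad(1\le j\le s).
\end{equation}
The same holds for $K^{(k)}_\nu$ at any two configurations
(Theorem \ref{thm:A}). The exponents themselves are typically of order $n$, and
so is their spread. For instance, when $n>3a$, the module
$\pi_{\varpi_a+\varpi_{2a}}$ occurs in the fusion cube of $\pi_{\varpi_a}$ with
multiplicity $q^a+q^{a+1}+\dots+q^{2a}$.

The second concerns \eqref{ALT}. We prove this identity whenever the $\lambda^i$
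involve only the fundamental weights $\varpi_a$ with $a\le n-C_2$. Under the same
condition, passing to coinvariants commutes with passing to the associated graded
space. The condition excludes a proportion $O(1/n)$ of the $N$-tuples of weights
of level at most $k$. For the excluded ones we show that \eqref{ALT} holds after
shifts of exponents by at most $C_2$ (Theorem \ref{thm:B}).

We do not prove the two conjectures in full. We do not claim that $C_1$ can be
taken to be zero, and our constants come from finiteness arguments and are not
computed. The content of the theorems is their uniformity in the rank.

The method is to exchange rows and columns. The diagrams $\lambda^i$ have at most
$Nk$ columns in all. We show that the filtered multiplicity spaces of $M_z$ are
spaces of covariants of an $Nk\times Nk$ matrix with eigenvalues $z_i$. The
spaces for all $n$ and all weights thereby become the graded pieces of finitely
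many finitely generated rings. The level restriction becomes the restriction to a
Hessenberg variety, and the Koszul complex of this variety produces the terms of
\eqref{ALT}. The bound \eqref{BD} follows from a dimension estimate for the limit
in which the matrix becomes nilpotent. The identity \eqref{ALT} follows because
the Koszul complex can fail to be exact only at unstable points.

Several of these ideas have precedents. Schur--Weyl duality was applied to fusion
products of symmetric tensors by Kedem \cite{Ke}. Generalized Kostka polynomials
were related to modules on nilpotent conjugacy classes by Shimozono and Weyman
\cite{SW}. Degenerations of triangular matrices close to ours are used in
\cite{BDK} to fuse Mirkovi\'c--Vilonen cycles. Our description of the
coinvariants may be viewed as a filtered form of level-rank duality \cite{NT}.
The homological approach to fusion rules, and the principle that unstable points
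do not contribute to invariant cohomology, go back to Teleman \cite{T1,T2}.

The text is organized as follows. In Section \ref{sec:2} we state the theorems
and describe the fusion filtration by covariants. In Section \ref{sec:3} we
describe the coinvariants. Sections \ref{sec:4} and \ref{sec:5} contain the
proofs of the two theorems. The Appendix shows that iterated fusion products are
limits along curves.

\section{Fusion product and covariants of a matrix}\label{sec:2}

\subsection{Fusion Kostka polynomials}
Let $\g=\sln=\gn_-\oplus\mathfrak h\oplus\gn_+$. Let $\theta$ be the highest
root, $f_\theta=e_{n1}$, and $x[j]=x\otimes t^j$. We identify a dominant weight
with a Young diagram with at most $n-1$ rows, so that $\varpi_a$ is a column of
height $a$. The \emph{level} $\langle\lambda,\theta^\vee\rangle$ is the number of
columns.

Let $\lambda^1,\dots,\lambda^N$ have level at most $k$, and let $v\in M_z$ be the
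product of the highest weight vectors. The filtration is
$F^rM_z=U(\g[t])_{\le r}v$. For a finite-dimensional $\g[t]$-module $M$, the
multiplicity space of $\pi_\nu$ is
\[
M[\nu]=(M/\gn_-M)_\nu ,
\]
and $K_\nu(q;z)=\sum_rq^r\dim\gr^rM_z[\nu]$. The fusion product is defined in
the same way for graded cyclic $\g[t]$-modules, so it can be iterated \cite{FL}.
By an \emph{iterated fusion product} we mean the result of fusing the
$\pi_{\lambda^i}$ in any order and with any bracketing, with arbitrary distinct
parameters at each step. The modules $\gr M_z$ are included.

If $\nu$ has level at most $k$, we set
\begin{equation}\label{coinv}
M[\nu]^{(k)}=M[\nu]\big/f_\theta[1]^pM[\nu+p\theta],
\qquad p=k+1-\langle\nu,\theta^\vee\rangle .
\end{equation}
By \cite[Theorem 3.6]{FJKLM1}, $M_z[\nu]^{(k)}$ with the quotient filtration is
the filtered space of conformal coinvariants. Its Hilbert polynomial is
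$K^{(k)}_\nu(q;z)$. There is a canonical surjection
\begin{equation}\label{surj}
(\gr M_z)[\nu]^{(k)}\longrightarrow\gr\bigl(M_z[\nu]^{(k)}\bigr).
\end{equation}
In \eqref{ALT}, $w\circ\nu$ is the shifted action at level $k$, and
\[
d_w=\frac{|w\circ\nu+\rho|^2-|\nu+\rho|^2}{2(n+k)} .
\]

For $f=\sum_{j=1}^sq^{a_j}$ and $f'=\sum_{j=1}^sq^{b_j}$, with
$a_1\le\dots\le a_s$ and $b_1\le\dots\le b_s$, put
$\dist(f,f')=\max_j|a_j-b_j|$. We set $\dist(0,0)=0$.

\begin{thm}\label{thm:A}
For all $N,k\ge1$ there is a constant $C_1$ such that the following holds for all
$n$ and all $\lambda^1,\dots,\lambda^N$ of level at most $k$.
\begin{enumerate}
\item For every $\nu$, the graded multiplicities of $\pi_\nu$ in any two iterated
fusion products of $\pi_{\lambda^1},\dots,\pi_{\lambda^N}$ are at distance at
most $C_1$.
\item For every $\nu$ of level at most $k$ and any two configurations $z,z'$,
\[
\dist\bigl(K^{(k)}_\nu(q;z),K^{(k)}_\nu(q;z')\bigr)\le C_1 .
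\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:B}
For all $N,k\ge1$ there is a constant $C_2$ such that the following holds for all
$n$, all $\lambda^1,\dots,\lambda^N,\nu$ of level at most $k$, and all
configurations $z$.
\begin{enumerate}
\item If the $\lambda^i$ are combinations of the $\varpi_a$ with $a\le n-C_2$,
then \eqref{ALT} holds and \eqref{surj} is an isomorphism.
\item In general, expand the right hand side of \eqref{ALT} into signed monomials
without cancelling. They consist of the monomials of $K^{(k)}_\nu(q;z)$ and of
pairs $q^a-q^b$ with $|a-b|\le C_2$.
\end{enumerate}
\end{thm}

By the diagram automorphism, the condition $a\le n-C_2$ in (i) may be replaced by
$a\ge C_2$.

We make some reductions. Set $d=Nk$, $\lambda=\sum_i\lambda^i$ and
$D=|\lambda|$. Regard the $\pi_{\lambda^i}$ as polynomial $\gln$-modules. The
central currents act on $M_z$ by scalars, so $\gln[t]$ defines the same
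filtration as $\g[t]$. From now on we write $\nu$ as a $\gln$-weight of size $D$.
We may assume that it is a partition with at most $d$ columns. Indeed, if it is
not, then neither is any of the weights $w\circ\nu\ge\nu$, and all the spaces
considered are zero. Finally, a trivial factor changes nothing. Increasing $N$ by
one, we may suppose that $D\le n(N-1)k$. Hence it is enough to treat the weights
with
\[
\nu_n\le d-k .
\]

\subsection{Schur--Weyl duality}
Let $\Hh=\C[x_1,\dots,x_D]\rtimes\SG_D$, graded by $\deg x_j=1$. For a partition
$\mu$ of $D$, let $\Sigma^\mu$ be the Specht module and
$\Delta_\mu=\Hh\otimes_{\SG_D}\Sigma^\mu$. For an $\Hh$-module $X$, the space
\[
\E(X)=(\C^n)^{\otimes D}\otimes_{\SG_D}X
\]
is a $\gln[t]$-module, on which $y[r]$ acts as $\sum_jy^{(j)}\otimes x_j^r$. We
have
\[
\E(X)[\nu]=\Hom_{\SG_D}(\Sigma^\nu,X)=\Hom_\Hh(\Delta_\nu,X).
\]
Let $X_z$ be induced from the module $\bigotimes_i\Sigma^{\lambda^i}$ over
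$\C[x]\rtimes\prod_i\SG_{|\lambda^i|}$, the variables of the $i$-th block acting
as $z_i$. Then $\E(X_z)=M_z$. The module $\Sigma^\lambda$ occurs once in $X_z$,
which gives a map $\Delta_\lambda\to X_z$.

\begin{lem}\label{lem:SW}
\begin{enumerate}
\item The space $F^rM_z[\nu]$ is the image of
$\Hom_\Hh(\Delta_\nu,\Delta_\lambda)_{\le r}$.
\item Suppose that $\mu=\nu+p\theta$ is a partition. Then
$\Hom_\Hh(\Delta_\nu,\Delta_\mu)$ is zero in degrees less than $p$. Composition
with a non-zero element of degree $p$ is a non-zero multiple of
$f_\theta[1]^p:\E(X)[\mu]\to\E(X)[\nu]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu$ have at most $n$ rows, and identify coinvariants of $\SG_D$ with
invariants. The degree zero part of $\E(\Delta_\mu)$ is $\pi_\mu\ne0$. Since
$\Sigma^\mu$ is irreducible, the map
\[
\bigl(\End(\C^n)[t]\bigr)^{\otimes D}\otimes\pi_\mu\longrightarrow
(\C^n)^{\otimes D}\otimes\C[x]\otimes\Sigma^\mu
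\]
is onto. It remains onto on $\SG_D$-invariants. The algebra of symmetric tensors
in $(\End(\C^n)[t])^{\otimes D}$ is the image of $U(\gln[t])$. Therefore the
graded module $\E(\Delta_\mu)$ is generated by the highest weight vector $v_\mu$
of $\pi_\mu$. Taking $\mu=\lambda$ gives (i).

It follows also that $\E(\Delta_\mu)[\nu]$ is spanned by the vectors $uv_\mu$,
where $u\in U(t\,\gln[t])$ is a monomial of weight $\nu-\mu$. A monomial of
weight $-p\theta$ has at least $p$ factors, and the only one of degree $p$ is
$f_\theta[1]^p$. This gives (ii), by naturality in $X$.
\end{proof}

\subsection{Covariants}
Let $Q=Q_1\oplus\dots\oplus Q_N$ with $\dim Q_i=k$. Set
\[
\ee=\End Q,\qquad G=GL(Q),\qquad L=\prod_iGL(Q_i).
\]
Let $A_z\in\ee$ act on $Q_i$ as $z_i$. We write $S_\beta$ for the Schur functor
and $\mu'$ for the conjugate of a partition $\mu$.

Give each $\lambda^i$ exactly $k$ columns by adding columns of height zero, and
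list all the columns in decreasing order. Their heights form the partition
$h=\lambda'=(h_1,\dots,h_d)$. Let $\sigma(j)\in\{1,\dots,N\}$ be the diagram to
which the $j$-th column belongs. There are finitely many possible words $\sigma$,
and \emph{we fix one of them}. Then each partition $h$ with at most $d$ parts
determines diagrams $\lambda^1,\dots,\lambda^N$, and an irreducible $L$-module
\[
W_h=\bigotimes_iS_{(\lambda^i)'}Q_i .
\]

Let $\Fl$ be the variety of complete flags in $Q$. Writing a flag as
$Q=U^0\supset\dots\supset U^d=0$, let
$\Lc'_h=\bigotimes_j(U^{j-1}/U^j)^{h_j}$. The space of sections of $\Lc'_h$ is
$S_hQ$. Define $Y_z\subset\ee\times\Fl$ as the set of pairs $(A,U^\bullet)$ such
that $A$ is conjugate to $A_z$, preserves $U^\bullet$, and acts on $U^{j-1}/U^j$
as $z_{\sigma(j)}$. Then
\begin{equation}\label{Y}
Y_z\simeq G\times^L\prod_i\Fl(Q_i),\qquad \dim Y_z=d^2-\tfrac12(Nk^2+d).
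\end{equation}
Restricting sections to the fiber over $A_z$ gives a surjection
$\res:S_hQ\to W_h$.

For partitions $h,\beta$ with at most $d$ parts, let
\[
\A_{h,\beta}=\bigl(\C[\ee]\otimes S_hQ\otimes S_\beta Q^*\bigr)^G .
\]
Its elements are the \emph{covariants}, that is, the equivariant polynomial maps
$\varphi:\ee\to\Hom(S_\beta Q,S_hQ)$. With the Cartan product,
$\A=\bigoplus\A_{h,\beta}$ is a finitely generated algebra. Since the conjugacy
class of $A_z$ is closed, the map
\begin{equation}\label{ev}
\A_{h,\beta}\longrightarrow\Hom_L(S_\beta Q,W_h),\qquad
\varphi\mapsto\res\circ\varphi(A_z),
\end{equation}
is onto.

For $A\in\ee$, make $Q^{\otimes D}\otimes\mathrm{sgn}$ a right $\Hh$-module by
letting $x_j$ act as $A$ on the $j$-th factor. Put
$\Phi_A(X)=(Q^{\otimes D}\otimes\mathrm{sgn})\otimes_\Hh X$. Then
$\Phi_A(\Delta_\mu)=S_{\mu'}Q$, and a map $\psi:\Delta_\nu\to\Delta_\mu$ gives a
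covariant $\varphi_\psi(A)=\Phi_A(\psi)$ of the same degree. By the first
fundamental theorem of invariant theory \cite{P}, the equivariant polynomial maps
$\ee\to\End(Q^{\otimes D})$ are spanned over $\C[\ee]^G$ by the products of a
permutation and an operator $A^{a_1}\otimes\dots\otimes A^{a_D}$. Hence
\begin{equation}\label{FFT}
\text{the }\varphi_\psi\text{ generate }\A_{\mu',\nu'}
\text{ as a graded }\C[\ee]^G\text{-module.}
\end{equation}

\begin{prop}\label{prop:dual}
There are isomorphisms $M_z[\nu]\simeq\Hom_L(S_{\nu'}Q,W_h)$, independent of $z$,
with the following properties.
\begin{enumerate}
\item Composition with $\psi:\Delta_\nu\to\Delta_\mu$ corresponds to composition
with $\varphi_\psi(A_z)$.
\item The space $F^rM_z[\nu]$ corresponds to the image under \eqref{ev} of the
covariants of degree at most $r$.
\end{enumerate}
If the $z_i$ are distinct elements of a domain $O\supset\C$, then {\rm(ii)} holds
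for the $O$-spans of the two sides.
\end{prop}

\begin{proof}
We have $\Phi_{A_z}(X_z)=W_h$, so the functor $\Phi_{A_z}$ gives a map
\[
\Hom_\Hh(\Delta_\nu,X_z)\longrightarrow\Hom_L(S_{\nu'}Q,W_h)
\]
with the property (i). Put $\SG'=\prod_i\SG_{|\lambda^i|}$. By Frobenius
reciprocity, the source is
$\Hom_{\SG'}(\Sigma^\nu,\bigotimes_i\Sigma^{\lambda^i})$. The part of
$S_{\nu'}Q$ which has degree $|\lambda^i|$ in each $Q_i$ is
\[
\Bigl(\bigotimes_iQ_i^{\otimes|\lambda^i|}\otimes\mathrm{sgn}\Bigr)
\otimes_{\SG'}\Sigma^\nu .
\]
In these terms our map is the Schur--Weyl map for the spaces $Q_i$. It does not
involve $z$, and it is bijective because each $\lambda^i$ has at most $k$
columns.

For $\nu=\lambda$ both sides have dimension one. Thus $\Delta_\lambda\to X_z$
corresponds to a non-zero multiple of $\res$. Now (ii) follows from
Lemma \ref{lem:SW}(i) and \eqref{FFT}, since the elements of $\C[\ee]^G$ take at
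$A_z$ values which are polynomials in $z$. The same argument applies over $O$.
\end{proof}

Note that $n$ does not appear on the right hand side.

\section{Spaces of coinvariants and Hessenberg varieties}\label{sec:3}

\subsection{Dimension estimates}
We use a second copy of $\Fl$, with flags written as
$0=V_0\subset\dots\subset V_d=Q$. The line bundle
$\Lc_\beta=\bigotimes_j(V_j/V_{j-1})^{-\beta_j}$ has $S_\beta Q^*$ as its space
of sections. Fix an integer $c$ with $0\le c\le d-k$. For $A\in\ee$, consider the
Hessenberg variety
\[
\Hess(A)=\{V_\bullet\in\Fl\mid AV_c\subset V_{c+k}\}.
\]
We view it as the zero scheme of a section of $\xi^*$, where
$\xi=V_c\otimes(Q/V_{c+k})^*$. Its expected dimension is
$e=\dim\Fl-c(d-c-k)$. Let $\Lambda^\bullet\xi$ denote the corresponding Koszul
complex on $\ee\times\Fl$.

\begin{lem}\label{lem:dim}
\begin{enumerate}
\item If $V_\bullet\in\Hess(A)$ and $V_c$ contains no eigenvector of $A$, then
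the section defining $\Hess(A)$ is transversal to zero at $V_\bullet$.
\item The scheme $\Hess(A_z)$ is reduced, of pure dimension $e$.
\item Let $A^N=0$, and put $m_j=\dim(\ker A^j/\ker A^{j-1})$. Then
\[
\dim\Hess(A)\le e+\tfrac14\sum_{j=1}^N(m_j-k)^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The differential of the section sends $x\in\ee$ to the component of $[A,x]$ in
$\Hom(V_c,Q/V_{c+k})$. If it is not onto, some non-zero
$y\in\Hom(Q/V_{c+k},V_c)\subset\ee$ is orthogonal to all $[A,x]$ for the trace
form. Then $y$ commutes with $A$, and its image is an $A$-stable subspace of
$V_c$. This proves (i).

The condition involves only the pair $V_c\subset V_{c+k}$. The expected dimension
of the variety of such pairs is $k(d-k)$. Let $T$ be the largest $A$-stable
subspace of $V_c$. By (i) applied to $Q/T$, the pairs with a given $T$ form a set
of dimension at most $k(d-\dim T-k)$.

For $A=A_z$ we have $T=\bigoplus T_i$ with $T_i\subset Q_i$. The subspaces with
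$\dim T_i=\tau_i$ depend on $\sum\tau_i(k-\tau_i)$ parameters. The corresponding
part of $\Hess(A_z)$ therefore has dimension at most $e-\sum\tau_i^2$. Thus
$\Hess(A_z)$ is a local complete intersection of dimension $e$ which is
generically smooth, and (ii) follows.

For $A^N=0$, let $\tau_j$ be the numbers $m_j$ for $A|_T$. The subspaces with
given $\tau_j$ form a set of dimension at most
\[
\dim\Hom_{\C[A]}(T,Q)-\dim\mathrm{Aut}_{\C[A]}T=\sum_j\tau_j(m_j-\tau_j).
\]
The corresponding part of $\Hess(A)$ has dimension at most
$e+\sum_j\tau_j(m_j-k-\tau_j)$. This gives (iii).
\end{proof}

\subsection{A resolution}
We use the following theorem of Kempf, Lascoux and Weyman
\cite[Theorems 5.1.2 and 5.4.1]{W}. The derived direct image of
$\Lambda^\bullet\xi\otimes\Lc_\beta$ on $\ee$ is represented by a minimal
$G$-equivariant complex $P_\bullet=P_\bullet(\beta)$ of graded free modules,
\[
P_i=\bigoplus_jH^{j-i}(\Fl,\Lambda^j\xi\otimes\Lc_\beta)\otimes\C[\ee](-j),
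\]
and this complex is exact in positive degrees. By base change, for every
$\C[\ee]$-algebra $R$ we have
\begin{equation}\label{bc}
H_i(P_\bullet\otimes_{\C[\ee]}R)
=\mathbb H^{-i}(\Spec R\times\Fl,\Lambda^\bullet\xi\otimes\Lc_\beta).
\end{equation}

Suppose that
\begin{equation}\label{beta}
\beta=(\underbrace{n,\dots,n}_c,\eta_1,\dots,\eta_k),\qquad
n\ge\eta_1\ge\dots\ge\eta_k\ge0,
\end{equation}
where any $n\ge0$ is allowed. Put $\nu=\beta'$ and $\kappa=n+k$. Let $\Omega$ be
the set of partitions $\mu$ of $|\nu|$, with at most $n$ rows and at most $d$
columns, such that the numbers $\mu_a-a$ $(1\le a\le n)$ are modulo $\kappa$ a
permutation of the numbers $\nu_a-a$. For $\mu\in\Omega$ set
\[
\ell(\mu)=\sum_{a<b}\Bigl\lfloor\frac{\mu_a-a-\mu_b+b}{\kappa}\Bigr\rfloor,
\qquad
\delta(\mu)=\frac1{2\kappa}\sum_a\bigl((\mu_a-a)^2-(\nu_a-a)^2\bigr).
\]
For $n\ge2$, $\Omega$ consists of those dominant weights $w\circ\nu$ which are
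partitions with at most $d$ columns. Moreover $\ell(\mu)=\ell(w)$ and
$\delta(\mu)=d_w$.

\begin{prop}\label{prop:bott}
For $\beta$ as in \eqref{beta}, we have
\[
P_i=\bigoplus_{\mu\in\Omega,\ \ell(\mu)=i}S_{\mu'}Q^*\otimes\C[\ee](-\delta(\mu)).
\]
\end{prop}

\begin{proof}
By the Cauchy formula, $\Lambda^j\xi$ is the sum of the bundles
$S_\alpha V_c\otimes S_{\alpha'}(Q/V_{c+k})^*$, where $|\alpha|=j$ and $\alpha$
lies in the $c\times(d-c-k)$ rectangle. We apply Bott's theorem to the weight
\[
(n-\alpha_c,\dots,n-\alpha_1,\ \eta_1,\dots,\eta_k,\
\alpha'_1,\dots,\alpha'_{d-c-k}).
\]
Put $m=d-k$; intervals below are intervals of integers. After adding
$(d-1,\dots,1,0)$, the three groups of entries become the sets $J+\kappa$,
$\Theta$ and $J^*$, where
\[
J=\{m-c-1+r-\alpha_r\}_{1\le r\le c},\qquad
\Theta=\{\eta_i+d-c-i\}_{1\le i\le k},
\]
and $J^*=[0,m-1]\setminus J$. Here $J$ runs over all subsets of $[0,m-1]$ with
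$c$ elements, and
\[
j=\#\{(a,b)\in J\times J^*\mid a<b\}.
\]
The set $\Theta$ lies in $[m-c,m-c+\kappa-1]$.

Put $\hat J=J\cup[m,\infty)$. The cohomology is non-zero exactly when the three
sets are disjoint. This means that $\hat J+\kappa\subset\hat J$, and that each
$y\in\Theta$ is the least element of $\hat J$ in its class modulo $\kappa$. Let
$g_1<\dots<g_n$ be the least elements of $\hat J$ in the other classes. The union
of the three sets is then $[0,d+n-1]\setminus\{g_1,\dots,g_n\}$. Hence the
cohomology is $S_{\mu'}Q^*$, where
\[
g_a=d-1+a-\mu_a .
\]
The classes of the $g_a$ and their sum do not depend on $\alpha$, so
$\mu\in\Omega$. Conversely, each $\mu\in\Omega$ determines $\hat J$. The set
$\hat J\cap[0,m-1]$ has $c$ elements, because its size is determined by
$\sum g_a$. Thus every $\mu\in\Omega$ occurs once. The sum of the squares of the
elements of the three sets is a constant minus $2\kappa j$. Therefore
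$j=\delta(\mu)$.

The cohomological degree is the number of pairs with $a+\kappa<b$, with
$a+\kappa<y$, or with $y<b$, where $a\in J$, $y\in\Theta$, $b\in J^*$.
Subtracting it from $j$, we find that the term belongs to $P_i$ with
\[
i=\#\{(a,b)\mid 0<b-a<\kappa\}-\#\{(a,y)\mid a+\kappa<y\}-\#\{(y,b)\mid y<b\}.
\]
Take two classes modulo $\kappa$, with least elements $g<g'$ in $\hat J$. They
contribute $\lfloor(g'-g)/\kappa\rfloor$ to the first term. They contribute the
same number to the second term if $g'\in\Theta$, and to the third if
$g\in\Theta$; otherwise they contribute nothing to these terms. If both $g$ and
$g'$ lie in $\Theta$, the number is zero. Hence
$i=\sum_{a<b}\lfloor(g_b-g_a)/\kappa\rfloor=\ell(\mu)$.
\end{proof}

\subsection{The level restriction}
Let $\Pi$ be the set of partitions \eqref{beta} if $c\ge1$, and the set of all
partitions with at most $d$ parts if $c=0$. It is a free commutative monoid, and
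$\A_\Pi=\bigoplus_{h,\,\beta\in\Pi}\A_{h,\beta}$ is a finitely generated algebra.
Put
\[
Z_z=\{(A,U^\bullet,V_\bullet)\mid (A,U^\bullet)\in Y_z,\ V_\bullet\in\Hess(A)\}.
\]
It has pure dimension $\dim Y_z+e$. An element of $\A_{h,\beta}$ is a section of
$\Lc'_h\boxtimes\Lc_\beta$ on $\ee\times\Fl\times\Fl$. Let $\B_{h,\beta}(z)$ be
the space of restrictions of these sections to $Z_z$, filtered by the degree in
$A$.

\begin{prop}\label{prop:blocks}
\begin{enumerate}
\item For $\beta\in\Pi$, the complex $(P_\bullet|_{A_z}\otimes W_h)^L$ is a
resolution of $\B_{h,\beta}(z)$. In particular, $\dim\B_{h,\beta}(z)$ does not
depend on $z$.
\item If $c=0$, then $\B_{h,\nu'}(z)=M_z[\nu]$ as filtered spaces.
\item Let $\nu$ have level at most $k$, and let $c=\nu_n$, $\beta=\nu'$. Then the
$i$-th term of the complex is $\bigoplus_{\ell(w)=i}M_z[w\circ\nu]$, its last
differential is a non-zero multiple of $f_\theta[1]^p$, and
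$\B_{h,\nu'}(z)=M_z[\nu]^{(k)}$ as filtered spaces.
\end{enumerate}
\end{prop}

\begin{proof}
We have $P_i=0$ for $i<0$ and $P_0=S_\beta Q^*\otimes\C[\ee]$. For $c\ge1$ this
is Proposition \ref{prop:bott}, and for $c=0$ we have $\xi=0$. By
Lemma \ref{lem:dim}(ii), the Koszul complex at $A_z$ resolves the structure sheaf
of $\Hess(A_z)$. So by \eqref{bc}, $P_\bullet|_{A_z}$ is a resolution of
$H^0(\Hess(A_z),\Lc_\beta)$. Tensor it with $W_h$ and take $L$-invariants. Since
$\Hess(A_z)$ is reduced and \eqref{ev} is onto, we obtain (i). Assertion (ii) is
Proposition \ref{prop:dual}.

In the situation of (iii), $\nu'$ has the form \eqref{beta}, and the terms are
given by Propositions \ref{prop:dual} and \ref{prop:bott}. The only possible
$\mu$ with $\ell(\mu)=1$ is $\nu+p\theta$, and $\delta(\mu)=p$. If it is not in
$\Omega$, then $P_1=0$ and $M_z[\mu]=0$. If it is in $\Omega$, then $P_1\to P_0$
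is a covariant of degree $p$. It is not zero, because $P_\bullet$ is minimal and
exact at $P_1$. By \eqref{FFT} and Lemma \ref{lem:SW}(ii), it equals
$\varphi_\psi$ for some $\psi\ne0$ of degree $p$. By the same lemma and
Proposition \ref{prop:dual}(i), it induces a non-zero multiple of
$f_\theta[1]^p$.
\end{proof}

\section{Dependence on the points}\label{sec:4}

\subsection{Curves of configurations}
We keep $\sigma$ and $c$ fixed. By a \emph{curve of configurations} we mean a
smooth irreducible affine curve $\Gamma$ with a morphism $z:\Gamma\to\C^N$, such
that the open set $\Gamma^\circ$ where the $z_i$ are distinct is not empty. Set
\[
Z=\{(\gamma,A,U^\bullet,V_\bullet)\mid\gamma\in\Gamma^\circ,\
(A,U^\bullet,V_\bullet)\in Z_{z(\gamma)}\}.
\]
This is the zero set of a section of $\xi^*$ on a smooth variety, and its fibers
have the expected dimension. Hence $Z$ has pure dimension $\dim Z_z+1$.

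Let $\tilde\B^r$ be the space of restrictions to $Z$ of the elements of
\[
\C[\Gamma]\otimes\C[\ee]_{\le r}\otimes\bigoplus_{h,\beta}S_hQ\otimes S_\beta Q^*,
\]
where $h$ and $\beta$ run over all partitions with at most $d$ parts. Put
$\tilde\B=\bigcup_r\tilde\B^r$, $\B^r=(\tilde\B^r)^G$ and $\B=\tilde\B^G$. Then
$\B^r$ is the image of the part of $\C[\Gamma]\otimes\A$ of degree at most $r$.
Each $\A_{h,\beta}$ is a finite module over $\C[\ee]^G$, and the elements of
$\C[\ee]^G$ restrict to elements of $\C[\Gamma]$. Hence $\B_{h,\beta}$ is a
finitely generated torsion-free $\C[\Gamma]$-module.

For $\gamma\in\Gamma$, we filter the fiber $\B_{h,\beta}|_\gamma$ by the images
of the $\B^r$. Let $\beta\in\Pi$. By Proposition \ref{prop:blocks}(i), over
$\Gamma^\circ$ the module $\B_{h,\beta}$ is the cokernel of a map of vector
bundles of constant rank. Therefore
\[
\B_{h,\beta}|_\gamma=\B_{h,\beta}(z(\gamma))\qquad(\gamma\in\Gamma^\circ)
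\]
as filtered spaces.

\subsection{A saturation bound}
The next statement is the main step. Its constant is the same for all $h$ and
$\beta$.

\begin{prop}\label{prop:sat}
For each curve of configurations there is a constant $C$ with the following
property. If $x\in\tilde\B$, $0\ne u\in\C[\Gamma]$ and $ux\in\tilde\B^r$, then
$x\in\tilde\B^{r+C}$.
\end{prop}

\begin{proof}
Let $\bar Z\subset\Gamma\times\C\times\ee\times\Fl\times\Fl$ be the closure of the
set of points $(\gamma,\varepsilon,\varepsilon A,U^\bullet,V_\bullet)$ with
$(\gamma,A,U^\bullet,V_\bullet)\in Z$. It has pure dimension $\dim Z_z+2$. We
claim that its fiber over each point $(\gamma,0)$ has dimension at most
$\dim Z_z$.

Let $(A,U^\bullet,V_\bullet)$ lie in this fiber. The equation
$\prod_i(A-\varepsilon z_i)=0$ holds on $\bar Z$, so $A^N=0$. Also $A$ preserves
$U^\bullet$, and $V_\bullet\in\Hess(A)$. Define $m_1,\dots,m_N$ as in
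Lemma \ref{lem:dim}; their sum is $Nk$. The conjugacy class of $A$ has dimension
$d^2-\sum m_j^2$. The flags preserved by $A$ form a variety of dimension
$\sum m_j(m_j-1)/2$ \cite{Sp}. By \eqref{Y}, the pairs $(A,U^\bullet)$ with given
$m_j$ form a set of dimension
\[
d^2-\tfrac12\Bigl(\sum_jm_j^2+d\Bigr)=\dim Y_z-\tfrac12\sum_j(m_j-k)^2 .
\]
Adding the bound of Lemma \ref{lem:dim}(iii), we get at most $\dim Y_z+e$. The
claim is proved.

Consider the Rees algebra
$\Rc=\bigoplus_r\tilde\B^r\varepsilon^r\subset\tilde\B[\varepsilon]$. It is
reduced. It is generated over $\C[\Gamma]$ by $\varepsilon$, the entries of
$\varepsilon A$, and the Pl\"ucker coordinates of the two flags. The relative
spectrum of $\bigoplus\Lc'_h\boxtimes\Lc_\beta$ over $\bar Z$ is a vector bundle
of rank $2d$, and it maps properly and birationally onto $\Spec\Rc$. Thus
$\Spec\Rc$ has pure dimension $\dim Z_z+2d+2$. By the claim, its subset
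$\{u=\varepsilon=0\}$ has codimension at least two.

The element $x\varepsilon^r$ lies in both $\Rc[\varepsilon^{-1}]$ and
$\Rc[u^{-1}]$. It is therefore regular outside a set of codimension two, and so
is integral over $\Rc$. The integral closure of $\Rc$ in $\Rc[\varepsilon^{-1}]$
is a finite $\Rc$-module. Hence it is contained in $\varepsilon^{-C}\Rc$ for some
$C$, which does not depend on $x$, $u$ or $r$. Then
$x\varepsilon^{r+C}\in\Rc$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{subsec:types}
To a curve of configurations and a point $\gamma\in\Gamma$ we attach the family
of Hilbert polynomials of the filtered spaces $\B_{h,\beta}|_\gamma$, for all $h$
and all $\beta\in\Pi$. We call this family a \emph{type}. The distance between
two types is the supremum over $(h,\beta)$ of the distances between their
members.

\begin{lem}\label{lem:types}
For given $N,k,\sigma,c$ there are finitely many types, and any two of them are
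at finite distance.
\end{lem}

\begin{proof}
Write $\A_\Pi$ as a quotient of a polynomial ring in finitely many variables,
graded by $h$, $\beta$ and the degree $r$. A type is the Hilbert function of the
quotient $\bigoplus_{h,\,\beta\in\Pi}\gr\B_{h,\beta}|_\gamma$ of this ring. It is
also the Hilbert function of the quotient by an initial monomial ideal. The
coarser Hilbert function, for the grading by $(h,\beta)$, takes finite values and
is the same for all types by Proposition \ref{prop:blocks}(i). So none of these
monomial ideals properly contains another. An antichain of monomial ideals in a
polynomial ring is finite \cite{Ma}. This proves the first assertion.

Fix a curve, and let $\mathbb K$ be its function field. For given $(h,\beta)$,
let $a_1\le a_2\le\cdots$ be the exponents of the filtration
$\mathbb K\B^r_{h,\beta}$ of $\mathbb K\B_{h,\beta}$. Let $b_1\le b_2\le\cdots$
be those of the fiber at $\gamma$. The module
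$\B_{h,\beta}\cap\mathbb K\B^r_{h,\beta}$ is a direct summand of $\B_{h,\beta}$,
so its image in the fiber has dimension $\dim_{\mathbb K}\mathbb K\B^r_{h,\beta}$.
By Proposition \ref{prop:sat},
\[
\B^r_{h,\beta}\subset\B_{h,\beta}\cap\mathbb K\B^r_{h,\beta}
\subset\B^{r+C}_{h,\beta}.
\]
Hence $a_j\le b_j\le a_j+C$. The types of any two points of one curve are
therefore at finite distance. Every curve has points in $\Gamma^\circ$, and any
two configurations of distinct points lie on a line. The second assertion
follows.
\end{proof}

Let $C_1$ be the largest distance between two types, taken over the finitely many
choices of $\sigma$ and $c$. Part (ii) of Theorem \ref{thm:A} follows from
Proposition \ref{prop:blocks}(iii).

For part (i), take $c=0$. Given a curve of configurations, set
\begin{equation}\label{lattice}
\M=\C[\Gamma]\cdot U(\g[t])v\ \subset\
\C[\Gamma]\otimes\pi_{\lambda^1}\otimes\dots\otimes\pi_{\lambda^N},
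\end{equation}
where $t$ acts on the $i$-th factor as the function $z_i$. By
Proposition \ref{prop:dual} with $O=\C[\Gamma]$, we have
$\M[\nu]=\B_{h,\nu'}$ as filtered modules. By Lemma \ref{lem:app}, every iterated
fusion product is a fiber of such a module $\M$. Its graded multiplicities are
thus members of a type, and (i) follows. \qed

\section{The alternating sum formula}\label{sec:5}

\subsection{The Rees complex}
If $\nu_n=0$, the complex in Proposition \ref{prop:blocks}(iii) has one term, and
Theorem \ref{thm:B} is clear. So we fix $\sigma$ and $c\ge1$.

The algebra $\bigoplus_hH^0(Y_z,\Lc'_h)$ is a quotient of
$\C[\ee]\otimes\bigoplus_hS_hQ$. Filter it by the degree in $A$, and let
$\Sc=\bigoplus_h\Sc_h$ be its Rees algebra, with parameter $\varepsilon$. We make
$\Sc$ a graded $\C[\ee]$-algebra by $A\mapsto\varepsilon A$, and set
$\bar\Sc=\Sc/\varepsilon\Sc$. For $\beta\in\Pi$, define
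\[
\mathcal C_\bullet(h,\beta)=(P_\bullet(\beta)\otimes_{\C[\ee]}\Sc_h)^G,\qquad
\bar{\mathcal C}_\bullet=\mathcal C_\bullet/\varepsilon\mathcal C_\bullet .
\]

Let $\beta=\nu'$, where $\nu$ has level at most $k$ and $\nu_n=c$. By
Propositions \ref{prop:dual} and \ref{prop:bott}, $\mathcal C_i$ is the sum over
$\ell(w)=i$ of the Rees modules of the spaces $M_z[w\circ\nu]$, shifted by $d_w$.
By Proposition \ref{prop:blocks} we have the following.
\begin{enumerate}
\item[(a)] The graded Euler characteristic of $\bar{\mathcal C}_\bullet$ is, term
by term, the right hand side of \eqref{ALT}. Also
$H_0(\bar{\mathcal C}_\bullet)=(\gr M_z)[\nu]^{(k)}$.
\item[(b)] For $i>0$, $H_i(\mathcal C_\bullet)$ is a torsion
$\C[\varepsilon]$-module. The quotient of $H_0(\mathcal C_\bullet)$ by its torsion
is the Rees module of $M_z[\nu]^{(k)}$.
\end{enumerate}
A bounded complex of finitely generated graded free $\C[\varepsilon]$-modules is
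a direct sum of shifts of the complexes
\begin{equation}\label{elem}
\C[\varepsilon]\qquad\text{and}\qquad
\C[\varepsilon]\xrightarrow{\ \varepsilon^s\ }\C[\varepsilon]\quad(s\ge0).
\end{equation}
By (b), the summands of $\mathcal C_\bullet$ of the first kind give the monomials
of $K^{(k)}_\nu(q;z)$. A summand of the second kind gives a pair $q^a-q^b$ with
$|a-b|=s$. We shall bound $s$ in general. We shall also show that
$H_i(\bar{\mathcal C}_\bullet)=0$ for $i>0$ when $n-h_1$ is large. In that case
all the $s$ are zero, so \eqref{ALT} holds and \eqref{surj} is bijective.

Let $\mathbf V$ be the relative spectrum of $\bigoplus_{\beta\in\Pi}\Lc_\beta$
over $\Fl$. It is a vector bundle, and it is proper over
$\Spec\bigoplus_{\beta\in\Pi}S_\beta Q^*$. For a finitely generated
$\C[\ee]$-algebra $R$, \eqref{bc} gives
\begin{equation}\label{total}
\bigoplus_{\beta\in\Pi}H_i(P_\bullet(\beta)\otimes R)
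=\mathbb H^{-i}(\Spec R\times\mathbf V,\Lambda^\bullet\xi).
\end{equation}
By properness, this is a finite module over
$R\otimes\bigoplus_{\beta\in\Pi}S_\beta Q^*$. If $G$ acts on $R$ compatibly, the
invariants of \eqref{total} form a finite module over the invariants of this
ring.

\subsection{Proof of Theorem \ref{thm:B}(ii)}
Take $R=\Sc$. We find that $\bigoplus_{i,h,\beta}H_i(\mathcal C_\bullet(h,\beta))$
is a finite module over the Noetherian ring $\A_\Pi[\varepsilon]$. Its
$\varepsilon$-torsion is therefore killed by one power $\varepsilon^C$. Hence
$s\le C$ in \eqref{elem}, for all $h$ and $\beta$.

This proves the assertion for a fixed $z$. The assertion involves only the
polynomials $K_\mu(q;z)$ and $K^{(k)}_\nu(q;z)$, that is, only the types of $z$.
By Lemma \ref{lem:types} finitely many configurations represent all the
possibilities, so one constant serves for all $z$. \qed

\subsection{Proof of Theorem \ref{thm:B}(i)}
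Give $\A_{h,\beta}$ the \emph{gap} $\beta_1-h_1$. This defines a $\Z$-grading of
$\A_\Pi$. For $\beta=\nu'$ the gap is $n-h_1$. Here $h_1$ is the largest $a$ such
that $\varpi_a$ occurs in some $\lambda^i$.

\begin{lem}\label{lem:unst}
Let $\beta\in\Pi$, and let $\varphi\in\A_{h,\beta}$ have positive gap. Then
$\varphi$, viewed as a section of $S_hQ\otimes\Lc_\beta$ on $\ee\times\Fl$,
vanishes at every $(A,V_\bullet)$ such that $V_c$ contains an eigenvector of $A$.
\end{lem}

\begin{proof}
Let $T\subset V_c$ be an eigenline. For $u\in\C^*$, let $g_u\in G$ act as $u$ on
$T$ and as $1$ on a complement. Then $g_uAg_u^{-1}$ has a limit as $u\to0$.

Let $x\in S_\beta Q$ be the highest weight vector attached to $V_\bullet$. We must
show that $\varphi(A)x=0$. The vector $x$ is a Cartan product of $\beta_1$ vectors,
each spanning a line $\Lambda^jV_j$ with $j\ge c$. Since $T\subset V_j$, we have
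$g_ux=O(u^{\beta_1})$. On $S_hQ$ we have $g_u^{-1}=O(u^{-h_1})$. Therefore
\[
\varphi(A)x=g_u^{-1}\varphi(g_uAg_u^{-1})g_ux=O(u^{\beta_1-h_1}),
\]
and letting $u\to0$ proves the lemma.
\end{proof}

To obtain a constant independent of $z$, we work in families. Let $B$ be an
irreducible affine locally closed subvariety of the space of configurations. By
Noetherian induction, it is enough to find a constant which serves for all $z$ in
a non-empty open subset of $B$.

By \eqref{Y}, the varieties $Y_z$ form a trivial family over $B$. We define
$\bar\Sc_B$ and $\bar{\mathcal C}_{B,\bullet}$ for this family as we defined
$\bar\Sc$ and $\bar{\mathcal C}_\bullet$. The algebra $\bar\Sc_B$ is finitely
generated. By generic freeness we may shrink $B$ so that it is flat over $\C[B]$.
The filtration then commutes with specialization, so the fiber of $\bar\Sc_B$ at
$z$ is the algebra $\bar\Sc$ for $z$. By \eqref{total}, the modules
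\[
\bar H_i=\bigoplus_{h,\ \beta\in\Pi}H_i\bigl(\bar{\mathcal C}_{B,\bullet}(h,\beta)\bigr)
\]
are finite over $\C[B]\otimes\A_\Pi$. Shrinking $B$ again, we may assume that they
are flat over $\C[B]$. Their fibers at $z$ are then the homology of the complexes
$\bar{\mathcal C}_\bullet$ for $z$.

Consider the open subset of $\ee\times\Fl$ where $V_c$ contains no eigenvector of
$A$. By Lemma \ref{lem:dim}(i), the family of Hessenberg varieties is smooth over
$\ee$ there, of the expected dimension. So on this subset the Koszul complex stays
exact in positive degrees after any base change. On
$\Spec\bar\Sc_B\times\mathbf V$, the homology sheaves of $\Lambda^\bullet\xi$ in
positive degrees are thus supported where $V_c$ contains an eigenvector.

By Lemma \ref{lem:unst}, every $\varphi\in\A_\Pi$ of positive gap vanishes on this
support. A power of $\varphi$ therefore kills these sheaves. For $i>0$, only these
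sheaves contribute to $\mathbb H^{-i}$ in the hypercohomology spectral sequence
for \eqref{total}. Hence $\varphi$ acts nilpotently on $\bar H_i$ for $i>0$.

The part of $\C[B]\otimes\A_\Pi$ of non-negative gap is a finitely generated
algebra, and the part of $\bar H_i$ of non-negative gap is a finite module over
it. We have seen that the generators of positive gap act nilpotently when $i>0$.
It follows that, for $i>0$, $\bar H_i$ is zero in all gaps greater than some
constant.

Thus $H_i(\bar{\mathcal C}_\bullet(h,\nu'))=0$ for all $i>0$ and all $z\in B$, as
soon as $n-h_1$ exceeds this constant. As noted after \eqref{elem}, this gives
\eqref{ALT} and the bijectivity of \eqref{surj}. Taking the largest of the
constants for the finitely many $\sigma$ and $c$ completes the proof. \qed

\appendix
\section{A lemma on iterated fusion products}

\begin{lem}\label{lem:app}
Every iterated fusion product of $\pi_{\lambda^1},\dots,\pi_{\lambda^N}$ is
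isomorphic, as a cyclic module, to the fiber of the module \eqref{lattice} at a
point $\gamma$ of some curve of configurations, with $z(\gamma)=0$.
\end{lem}

\begin{proof}
Consider pairs $(z,M)$, where $z\in\C^N$ is arbitrary and $M$ is a cyclic
$\g[t]$-module with the following properties. Its $\g$-character is that of
$\bigotimes_i\pi_{\lambda^i}$, it is annihilated by
$\g\otimes\prod_i(t-z_i)\C[t]$, and its cyclic vector satisfies
\[
\gn_+[t]v=0,\qquad y[j]v=\sum_i\lambda^i(y)z_i^j\,v\quad(y\in\mathfrak h).
\]
Let $\mathbb U\subset U(\gn_-[t])$ be spanned by the ordered monomials in the root
vectors $f_\alpha[j]$, $j<N$, whose weight has height at most that of
$\lambda-w_0\lambda$ in absolute value. This is a finite-dimensional graded space,
and $F^rM=\mathbb U_{\le r}v$ for all $r$. The module $M$ is determined by $z$ and
by the kernel of $\mathbb U\to M$. So we may view the pairs as points of the
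product of $\C^N$ and a Grassmannian. Let $\mathcal X$ be the closure of the set
of pairs $(z,M_z)$ with distinct $z_i$.

Suppose that a pair lies in $\mathcal X$. Choose a curve in $\mathcal X$ through
it which meets the dense open set of the pairs $(z,M_z)$. Let $\Gamma$ be an
affine neighborhood of a preimage of the pair in the normalization of this curve.
On $\Gamma$ the tautological quotient of $\mathbb U$ is $\M$, since both are
torsion-free quotients of $\C[\Gamma]\otimes\mathbb U$ and they agree on
$\Gamma^\circ$. So the pair is a fiber of $\M$. It remains to show that the
iterated fusion products, with $z=0$, lie in $\mathcal X$.

We use induction on $N$. Let the last step fuse modules $M_1,\dots,M_l$ at
distinct points $w_1,\dots,w_l$. By induction each $M_b$ is a fiber of a family
$\M_b$ over a curve $\Gamma_b$. The family $\bigotimes_b\M_b(w_b)$ over
$\prod_b\Gamma_b$ has general fibers of the form $M_z$, and it has the cyclic
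module $M=\bigotimes_bM_b(w_b)$ as a special fiber. Hence $M$ gives a point of
$\mathcal X$. Finally, $\mathcal X$ is stable under the rescaling $t\mapsto ut$,
and the limit of this point as $u\to0$ is $(0,\gr M)$.
\end{proof}

\end{document}
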